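\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,lmodern,amsmath,amssymb,amsthm,slashed}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\ep{\varepsilon}\def\eps{\epsilon}\def\les{\lesssim}\def\pr{\partial}
\def\Si{\Sigma}\def\Ga{\Gamma}\def\vp{\varphi}\def\nab{\nabla}
\def\nabs{\slashed{\nabla}}\def\dk{\mathfrak{d}}\def\oo{\mathsf{o}}
\def\g{\mathbf{g}}\def\D{\mathbf{D}}\def\R{\mathbf{R}}\def\M{\mathcal{M}}
\def\DD{\mathcal{D}}\def\NN{\mathcal{N}}\def\FF{\mathcal{F}}
\def\XX{\mathcal{X}}\def\YY{\mathcal{Y}}\def\ee{\mathsf{e}}
\def\mr{\mathcal{R}}\def\mk{\mathcal{K}}\def\mo{\mathcal{O}}
\def\chib{\underline{\chi}}\def\hch{\widehat{\chi}}\def\hchb{\widehat{\chib}}
\def\kah{\widehat{\kappa}}\def\etab{\underline{\eta}}\def\omb{\underline{\omega}}
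\def\bb{\underline{\beta}}\def\ab{\underline{\alpha}}
\def\out{\mathbf{1}_{\rm out}}
\def\Gg{\Ga_g^{(1)}}\def\Gs{\Ga_*^{(1)}}\def\Gi{\Ga^{(1)}}\def\Gii{\Ga^{(2)}}
\def\Wi{W^{(1)}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dvg}{div}\DeclareMathOperator{\err}{Err}
\DeclareMathOperator{\dv}{\mathsf{div}}\DeclareMathOperator{\cl}{\mathsf{curl}}

\title{A short proof of the stability of Minkowski spacetime\\ with borderline decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Shen has shown that small maximal vacuum data with scale-invariant decay have a future complete development carrying a global maximal-null foliation. We give a shorter proof, with the same hypotheses and all the same estimates. We work on one dyadic range of radii at a time, relative to a slowly varying envelope of the data. A small power loss at the light cone is then harmless, and one application of H\"older's inequality on the spheres controls every lower-order nonlinear term. The bootstrap needs no hierarchy of $L^p$ fluxes and no sharp Hardy constants, and the continuation argument does not use the bounded $L^2$ curvature theorem.
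\end{abstract}

\section{Introduction}
\subsection{Einstein vacuum equations and the Cauchy problem}
A maximal vacuum initial data set on $\Si_0=\mathbb R^3$ consists of a smooth Riemannian metric $g$ and a smooth symmetric tensor $k$ with
\[
\tr k=0,\qquad \dvg k=0,\qquad R(g)=|k|^2 .
\]
By \cite{CBG} it has a unique maximal globally hyperbolic development $(\M,\g)$ with $\mathbf{Ric}(\g)=0$. The Euclidean data $(e,0)$ generate Minkowski spacetime. The stability problem asks which perturbations of them still generate a complete spacetime.

\subsection{Previous works on the stability of Minkowski spacetime}
Christodoulou and Klainerman \cite{CK} proved stability for strongly asymptotically flat data. Other approaches are due to Klainerman--Nicol\`o \cite{KN}, in the exterior, and to Lindblad--Rodnianski \cite{LR}. Bieri \cite{Bieri} allowed $g-e$ to decay like $|x|^{-1/2}$. Shen \cite{Shen23}, and later Luk--Oh--Warnick \cite{LOW}, allowed any positive rate of decay.

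At rate zero the problem is scale invariant. Shen treated the exterior region in \cite{Shen24}, and Shen--Wan \cite{SW} treated the spherically symmetric scalar field. The global vacuum result is due to Shen \cite{Shen}, who also showed that the rate cannot be lowered. His is the only proof we know of.

\subsection{Main result}
\begin{thm}[Shen {\cite[Theorems 1.10 and 3.3]{Shen}}]\label{intro}
Let $(\mathbb R^3,g,k)$ be maximal vacuum data. Suppose that
\begin{equation}\label{data}
d:=\sum_{j\le3}\langle x\rangle^{j}|\pr^j(g-e)|+\sum_{j\le2}\langle x\rangle^{j+1}|\pr^jk|
\quad\text{satisfies}\quad
\|d\|_{L^\infty}+\|\langle x\rangle^{-3/2}d\|_{L^2}\le\ep_0 .
\end{equation}
If $\ep_0$ is small enough, then $(\M,\g)$ is future causally geodesically complete, and the future of $\Si_0$ has a global maximal-null foliation $(\Si_t,C_u)$.
\end{thm}
Our quantitative statement is Theorem~\ref{main}. Section~\ref{shennorms} deduces from it all the estimates of \cite[Theorem 3.3]{Shen}.

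\subsection{Outline of the proof and main ingredients}
We use the gauge and the equations of \cite{Shen}, but quote none of its estimates. There are three simplifications.

\paragraph{Nonlinear terms.}
Pointwise decay alone makes the error integrals diverge logarithmically. In \cite{Shen} this is overcome by a coupled family of $L^2$, $L^4$, $L^6$ and $L^{12}$ flux and bulk estimates. But the divergence comes only from adding up dyadic scales. We estimate each scale separately, against an envelope $m$ of the data. The bad connection coefficients are allowed to exceed $m$ by a factor $\ell\les(r/|u|)^{2\nu}$, where $\nu$ is small. On one dyadic scale even $\ell^{50}$ is integrable in $u$. The lower-order terms can therefore be estimated crudely, sphere by sphere (Lemma~\ref{products}).

\paragraph{Maximal connection coefficients.}
We write the equations for $k$ and the lapse as $(r\nabs_N+A)Y=F$, where $A$ is a symmetric operator on the spheres, and square them. All we need to know is that a certain system on the round sphere has no kernel. This replaces the Hardy inequalities with explicit constants and the three-dimensional Hodge identities of \cite[Section 6]{Shen}.

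\paragraph{Continuation and completeness.}
Both follow from one pointwise inequality for a Morawetz vector field (Lemma~\ref{morawetz}). Continuation then takes place at the classical level $H^3$. We need neither \cite{KRS} nor the interior estimates of \cite{Shen23}.

\paragraph{Borrowed ideas.}
The envelope is a physical-space version of Tao's frequency envelopes \cite{Tao}. Such a weight was used in spherical symmetry in \cite{SW}. As \cite[Remark 1.14]{Shen} observes, it need not be integrable along the cones; the factor $\ell$ is what makes this irrelevant here. A small power loss appears in the exterior problem in \cite{Shen24}, and our weight at the axis is like that of \cite{LOW}. The energy identity is the $r^p$ identity of \cite{DR,Hol} with $p=1$, for the renormalized curvature of \cite{LuR}, as in \cite{Shen}. From \cite{Shen} we also take the use of a cone trace to obtain an $L^2_uL^\infty_t$ bound (compare \cite{Luk}), and the averaging argument for the lapse. The radial multiplier goes back to Morawetz \cite{Mor}.

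\subsection{Structure of the paper}
Section~\ref{prelim} fixes the notation and lists the equations. Section~\ref{secmain} reduces the theorem to four intermediate results. Section~\ref{boot} estimates the nonlinear terms, and Sections~\ref{hyp}--\ref{concl} prove the four results. The local theory, which involves no estimate uniform in time, is in the appendix.

\section{Preliminaries}\label{prelim}
\subsection{Geometric set-up}
Let $\Si_t$ be maximal slices with unit normal $T$, second fundamental form $k$, and lapse $\phi=e^\vp$ tending to $1$ at infinity. Then
\begin{equation}\label{lapse}
\Delta\vp=|k|^2-|\nab\vp|^2 .
\end{equation}
After a compactly supported change of coordinates, which alters \eqref{data} by a constant factor, $g=e$ at the origin $O$. The \emph{axis} is the integral curve of $T$ from $O$, continued a little into the past as a geodesic.

For $u\ge0$, $C_u$ is the future null cone of the axis point with $t=u$. For $u<0$, $C_u$ is the outgoing null hypersurface from a level set of $u|_{\Si_0}$, which we prescribe as follows, with $\varrho$ very small. For $|x|\ge2\varrho$ we put $u=-|x|$. For $|x|\le\varrho$ we let $u<0$ be the proper time of the axis point whose cone contains $x$. In between we interpolate with a cutoff. This is the foliation of \cite{Shen}, with the cones $u>0$ relabelled. In place of the area radius we use
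\[
r:=t-u .
\]

Let $S=\Si_t\cap C_u$ have connection $\nabs$, Gauss curvature $K$, outward normal $N$ in $\Si_t$, and second fundamental form $\theta$. Put $e_4=T+N$, $e_3=T-N$ and $a=|\nab u|^{-1}$. Then
\[
e_4r=\phi^{-1},\qquad Nr=a^{-1},\qquad du=-a^{-1}\g(e_4,\cdot).
\]
The measures on $\Si_t$, $C_u$ and $\M$ are $a\,dr\,dS$, $\phi\,dr\,dS$ and $a\phi\,du\,dr\,dS$. We write $\delta=k_{NN}$, $\eps_A=k_{AN}$, $\kappa_{AB}=k_{AB}$, and
\[
\chi_{AB}=\g(\D_Ae_4,e_B),\quad 2\eta_A=\g(\D_3e_4,e_A),\quad 2\xi_A=\g(\D_4e_4,e_A),\quad
2\zeta_A=\g(\D_Ae_4,e_3),\quad 4\omega=\g(\D_4e_4,e_3).
\]
An underline exchanges $e_3$ and $e_4$, and a hat denotes the traceless part. One has $\xi=0$ and
\begin{equation}\label{gauge}
\begin{gathered}
\chi=\theta-\kappa,\quad \chib=-\theta-\kappa,\quad \zeta=\eps,\quad
\eta=\nabs\log a+\eps,\quad \etab=\nabs\vp-\eps,\\
\underline\xi=\nabs\vp-\nabs\log a,\quad 2\omega=\delta-N\vp=-e_4\log a,\quad 2\omb=\delta+N\vp .
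\end{gathered}
\end{equation}
The curvature components are $\alpha=\R_{A4B4}$, $2\beta=\R_{A434}$, $4\rho=\R_{3434}$, $4\sigma={}^*\R_{3434}$, $2\bb=\R_{A334}$ and $\ab=\R_{A3B3}$. We set $\check\rho=\rho-\frac12\hch\cdot\hchb$ and $\check\sigma=\sigma-\frac12\hch\wedge\hchb$.

\subsection{Schematic notation}
All our unknowns are dimensionless. Put $\dk=r\nabs$, and let $\dv$, $\cl$ be formed with $\dk$. Let $\dk_3,\dk_4,\dk_N$ be $r$ times the projected derivatives along $e_3,e_4,N$. Define
\begin{gather*}
h=r\tr\chi,\qquad G=r(\delta,\eps,N\vp,\nabs\vp),\qquad \Ga_g=(G,r\hch),\qquad \Ga_b=r(\eta,\hchb),\qquad \Ga=(\Ga_g,\Ga_b),\\
\Psi=(\Psi_0,\Psi_1,\Psi_2,\Psi_3)=r^2\big(\alpha/\sqrt2,\ \beta,\ (\check\rho,\check\sigma),\ \bb\big),\qquad
\dot\Psi=r^3(\nabs_4+4\omega)\alpha/\sqrt2,\\
W=(\Psi_0,\Psi_1,\Psi_2),\qquad \Wi=(\dk^{\le1}W,\dot\Psi),\qquad \Theta=\big(\Wi,\dk^2(r\hch),\dk^2(r\eta)\big).
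\end{gather*}
The quantities of first order form three increasing lists,
\[
\Gg=(\dk^{\le1}\Ga_g,\dk h,W),\qquad \Gs=\big(\Gg,\Ga_b,\dk(r\eta)\big),\qquad \Gi=\big(\Gs,\dk(r\hchb),\Psi_3\big),
\]
and those of second order are $\Gii=(\dk^{\le1}\Gi,\dot\Psi)$.

A product of lists stands for a linear combination of contractions. The symbol $\oo$ stands for a polynomial without constant term in $\phi^{-1}-1$, $h-2$ and $\Ga_g$. The symbol $\oo'$ stands for $\oo$ plus a multiple of $a^{-1}-1$. For example, $r\tr\theta=2+\oo$, $r\tr\chib=-2+\oo$ and $e_3r=-1+\oo'$.

\subsection{Main equations}
The identities below are the structure, Bianchi and commutation equations of \cite[Propositions 7.4.1 and 7.3.2, Lemma 7.3.3]{CK}, multiplied by powers of $r$. Their full coefficients in the present conventions are displayed in \cite[Sections 2.4--2.7]{Shen}.

\paragraph{Bianchi equations.}
Let $\DD_0=\sqrt2\dv$, $\DD_1=(\dv,-\cl)$ and $\DD_2=(\dv,\cl)^*$. For $j=0,1,2$,
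\begin{equation}\label{bianchi}
(\dk_3+1-j)\Psi_j=-\DD_j^*\Psi_{j+1}+\NN_j,\qquad (\dk_4+2-j)\Psi_{j+1}=\DD_j\Psi_j+\NN_j',
\end{equation}
where
\begin{equation}\label{NN}
\begin{gathered}
\NN_j=(\oo'+r\eta)\cdot\Gi+\Ga_b\cdot\dk(r\hch,r\eta)+(1+\oo+\Ga)\cdot\Ga\cdot\Ga,\\
\NN_0',\,\NN_1'=\oo\cdot\Gg,\qquad \NN_2'=\oo\cdot\Gi+\Ga_b\cdot\big(\Psi_1,\dk(r\hch)\big).
\end{gathered}
\end{equation}
The renormalization has removed $\ab$. By definition, $\dk_4\Psi_0=\dot\Psi+(2+\oo)\Psi_0$.

\paragraph{Transport equations.}
Put $U=\dk h+h\,r\eps$ and $\mu=-\dv(r\eta)-r^2\check\rho+\frac12h\,r\delta$. Then
\begin{align}
\dk_4h&=h\big(\phi^{-1}-\tfrac12h-2r\omega\big)-|r\hch|^2,\qquad\quad
\dk_4(\Ga_b,r\delta)=(1+\oo)\cdot(\Gg,\Ga_b),\label{ray}\\
(\dk_4+1)U&=-h\Psi_1+\oo\cdot\big(U,\dk^{\le1}(r\hch)\big),\label{Ueq}\\
\dk_4\mu&=(1+\oo)\cdot(\Psi_2,G)+\oo\cdot\big(\mu,U,r\hch,\dk^{\le1}(r\eta)\big)+r\eta\cdot(U,\Psi_1).\label{mueq}
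\end{align}
The last term in $U$ cancels $\nabs\omega$. The last term in $\mu$ cancels the term $-\frac12\tr\chi\,\nabs\cdot\etab$ in the usual equation for the mass aspect, because
\[
e_4\delta=\nabs\cdot\etab+\check\rho-\tfrac12\tr\chi\,\delta+\omega(\tr\chib-\tr\chi)+|\etab|^2-\tfrac12|\hch|^2 .
\]
Similar modifications are used in \cite{KN,Shen24}.

\paragraph{Equations on the spheres.}
The Gauss equation reads $r^2K=\frac14h(h-2r\delta)-r^2\check\rho$. Moreover
\begin{gather}
\dv(r\hch)=\tfrac12U-\Psi_1-r\eps\cdot r\hch,\qquad
(\dv,\cl)(r\eta)=\big(-\mu-r^2\check\rho+\tfrac12h\,r\delta,\ r^2\check\sigma\big),\label{hodge}\\
\dv(r\kah)+\tfrac12\dk(r\delta)+r\eps=\tfrac12(\Psi_1-\Psi_3)+(\oo+\Ga)\cdot r\eps,\qquad 2\kah=-\hch-\hchb.\label{codazzi}
\end{gather}

\paragraph{Equations on the slices.}
For a function $z$ and a one-form $y$ on $S$, put
\[
A_\lambda(z,y)=\big((\lambda+1)z+\dv y,\ \lambda y-\dk z\big).
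\]
Let $Y=(z,y)$ be $r(\delta,\eps)$, with $\lambda_0=1$, or $r(N\vp,\nabs\vp)$, with $\lambda_0=0$. Then
\begin{equation}\label{slice}
(\dk_N+A_{\lambda_0})Y=\tfrac12\lambda_0(0,\Psi_3-\Psi_1)+\oo'\cdot Y+\Ga\cdot\Ga,\qquad \cl y=\lambda_0r^2\check\sigma .
\end{equation}
For $k$ these are $(\dvg k)_N=0$ and the Codazzi equations for $\nab_Nk_{AN}-\nab_Ak_{NN}$ and $\nab_Ak_{BN}-\nab_Bk_{AN}$. For $\vp$ they are \eqref{lapse} and $d(d\vp)=0$.

\paragraph{Commutators.}
\begin{equation}\label{comm}
\begin{aligned}
{}[\dk_4,\dk]F&=\oo\cdot\dk F+\Ga_g\cdot\dk_4F+(1+\oo)\cdot\Gg\cdot F,\\
[\dk_3,\dk]F&=(\oo'+\Ga)\cdot\dk F+(\Ga_g,r\eta)\cdot(\dk_3F,\dk_4F)+(1+\oo+\Ga)\cdot\Gi\cdot F .
\end{aligned}
\end{equation}
The commutator $[\dk_N,\dk]F$ has the second form, with $\dk_NF$ in place of $(\dk_3F,\dk_4F)$.

\subsection{Quoted results}
Apart from linear elliptic theory, we use three results.
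\begin{itemize}
\item[(Q1)] A disc $D$ of area $A$ and perimeter $L$ in a surface satisfies $L^2\ge A\big(4\pi-A-2\int_D(K-1)_+\big)$. This is Alexandrov's inequality, a case of \cite[Theorem 1]{Top}.
\item[(Q2)] Let $p>n/2$. Consider complete $n$-manifolds whose curvature is bounded in $L^p$ and whose balls of radius $s\le1$ have volume at least $cs^n$. They have harmonic charts of uniform size in which the metric is bounded in $W^{2,p}$. The closed ones of bounded volume form a precompact family, in $C^1$ if $p>n$. See \cite[Sections 4 and 5]{Pet}.
\item[(Q3)] Vacuum data on the unit ball which are close to $(e,0)$ in $H^3\times H^2$ have a development of fixed size in wave coordinates. It obeys the $H^3$ energy estimate, and it is smooth if the data are. See \cite{HKM}.
\end{itemize}

\section{Main theorem}\label{secmain}
We fix a small absolute constant $\nu\le1/200$ and then take $\ep_0$ small. Constants written $C_0$ do not depend on $\nu$. Those written $C$, or implicit in $\les$, may depend on it.

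\subsection{Main norms}
For $j\ge1$ let $d_j$ be the norm of $\langle x\rangle^{-3/2}d$ in $L^2(2^j\le|x|\le2^{j+1})$, and let $d_0=\ep_0$. The \emph{envelope} of the data is
\[
c(\tau)=\ep_0^{-1}\sum_{j\ge0}d_j\min(\tau/2^j,2^j/\tau)^{\nu/2},\qquad\tau\ge1 .
\]
It satisfies $d_j\le\ep_0c(2^j)$, $|\tau c'|\le\frac\nu2c$, $c\ge\tau^{-\nu/2}$ and, by Young's inequality, $\sum_jc(2^j)^2\les1$. Put
\[
\tau=1+t+r,\qquad m=c(\tau)\Big(\frac r\tau\Big)^\nu,\qquad \ell=\Big(\frac{\tau}{1+|u|}\Big)^{2\nu}.
\]
Then $m\les1\le\ell$, and
\begin{gather}
|r\pr_t\log m|+|r\pr_r\log m|\le4\nu,\qquad r^{-\nu}m\ell\ \text{ is nondecreasing along each }C_u,\label{slow}\\
\sum_{R\in2^{\mathbb Z}}\ \sup_{t\ge0}\ \big((\tau/r)^\nu m^2\big)\big|_{r=R}\les1 .\label{sum}
\end{gather}
For \eqref{sum}, note that the supremum is attained at $t=0$.

On a sphere let $\|F\|_p=(r^{-2}\int_S|F|^p)^{1/p}$, and define $W^{j,p}$ and $H^j$ with this measure and with $\dk$. The cone, slice and bulk norms are
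\begin{gather*}
\|F\|_C^2=\sup_{u,R}\int_R^{2R}\frac{\|F\|_2^2}{m^2}\frac{dr}r,\qquad
\|F\|_\Si^2=\sup_{t,R}\int_R^{2R}\frac{\|a^{1/2}F\|_2^2}{m^2}\frac{dr}r,\\
\|F\|_V^2=\sup_R\int\frac{du}R\int_R^{2R}\frac{\|a^{1/2}F\|_2^2}{m^2}\frac{dr}r,\qquad \|F\|_*=\|F\|_\Si+\|F\|_V .
\end{gather*}
Here $R>0$ is arbitrary, and everything is restricted to the region under consideration. For a function $q$ of the sphere, put
\[
[q]^2=\sup_R\int\frac{du}R\ \sup_{R\le r\le2R}\frac{q^2}{m^2},\qquad\text{so that}\quad\|F\|_*\les\big[\|a^{1/2}F\|_2\big].
\]
In the \emph{inner zone} $u\ge r$ we have $\ell\le2$. In the \emph{outer zone} $|u|\le r$, with indicator $\out$, we have $\ell\le(3r/|u|)^{2\nu}$. Since $100\nu<1$,
\begin{equation}\label{key}
[\out\, m\ell^{25}]\les1,\qquad\text{and}\qquad\int_R^{2R}\ell^{50}\,\frac{dr}r\les1\ \text{ on each slice}.
\end{equation}
Finally, set
\begin{align*}
\mr&=\|(\dk^{\le1}\Psi,\dot\Psi)\|_*+\|\Wi\|_C+\sup m^{-1}\|W\|_4,\\
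\mk&=\|\dk^{\le2}G\|_*+\sup m^{-1}\|G\|_{W^{1,4}}+\sup|\vp|,\\
\mo&=\|\Gii\|_*+\|m\ell^{-2}\Theta\|_C+\sup|h-2|+\sup m^{-1}\|\Gg\|_4+\sup\,(m\ell)^{-1}\big(\|\Gs\|_4+\|\Gi\|_2\big).
\end{align*}

\subsection{Main theorem}
\begin{thm}\label{main}
Under the hypotheses of Theorem~\ref{intro}, its conclusions hold, and $\mr+\mk+\mo\les\ep_0$ on the future of $\Si_0$.
\end{thm}

\subsection{Initial estimates}
The following local statement is proved in the appendix.\footnote{Nothing is assumed about high derivatives of the data at infinity. So the slices are smooth but, with all their spatial derivatives, only $C^1$ in $t$. This suffices: no time derivative of $\phi$ survives in the equations we use, and these follow from the smooth case by approximation. Also, $a$ jumps by the constant factor $\phi(O)$ across $C_0$, but it is only ever differentiated along the cones.}
\begin{prop}\label{local}
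There are $t_*\in(0,\infty]$ and a maximal foliation $(\Si_t)_{0\le t<t_*}$, with $\phi\to1$ at infinity locally uniformly in $t$, which has the following properties.
\begin{enumerate}
\item[(i)] Let $t\le t_1<t_*$, let $R$ be large depending on $t_1$, and rescale the region $|x|\simeq R$ to unit size. There the following are $O(\ep_0c(R))$: the $H^2(\Si_t)$ norms of $k$ and $\nab\vp$; the $L^2(\Si_t)$ norms of $\R$ and $\D\R$; and the $L^2(C_u)$ norms of $\R$ and its tangential derivatives. At $t=0$ the bounds on the slice hold for all $R\ge1$ and on the unit ball, and $|\vp|\les\ep_0^2$.
\item[(ii)] If $t_*<\infty$, the following cannot all hold uniformly for $t<t_*$: $|\vp|\le C$; the Sobolev inequality $H^1(\Si_t)\subset L^6(\Si_t)$; $\|(\R,\D\R)\|_{L^2(\Si_t)}+\|k\|_{L^{3+\nu}(\Si_t)}\le C$; and $|\nab\vp|\le C/|x|$ on the integral curve of $T$ from $x$, for large $|x|$.
\end{enumerate}
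\end{prop}

\begin{lem}\label{initial}
On $\Si_0$ we have $|\vp|+|a-1|+|h-2|\les\ep_0$ and
\[
|\Gii|\les\ep_0\min(r,1)^{1/2},\qquad \|\Gii\|_\Si\les\ep_0,\qquad \|\Gi\|_4\les\ep_0m .
\]
\end{lem}
\begin{proof}
Express $\R$ and $\D\R$ through the data by the Gauss, Codazzi and Bianchi equations. For $|x|\ge2\varrho$, $\Ga^{(j)}$ is then a smooth expression in $(|x|\pr)^{\le j+1}(g-e)$ and $(|x|\pr)^{\le j}(|x|k,|x|\nab\vp)$ which vanishes when they do. These are $O(\ep_0\min(|x|,1))$ pointwise, by \eqref{data}, $g(O)=e$ and Schauder estimates for \eqref{lapse}. They are $O(\ep_0c)$ in $L^2$ of each rescaled annulus, and the trace theorem gives the $L^4$ bound. For $|x|\le2\varrho$ we have $u=-|x|+O(|x|^2)$, also after applying $|x|\pr$ repeatedly. This adds terms $O(|x|)$, which are at most $\ep_0|x|^{1/2}$ if $\varrho$ is small enough.
\end{proof}

\subsection{Main intermediate results}
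Fix $t_1<t_*$ and any $R_1$ large enough depending on $t_1$. In the next three theorems we suppose that the cones foliate the compact region $V=\{0\le t\le t_2,\ u\ge-R_1\}$, where $t_2\le t_1$, and that on $V$
\begin{equation}\label{BA}
\mr+\mk+\mo\le\ep:=\ep_0^{2/3}.
\end{equation}
The constants do not depend on $V$.
\begin{thm}\label{M1} We have $\mr\les\ep_0$.\end{thm}
\begin{thm}\label{M2} We have $\mk+\|\dk_N\dk^{\le1}G\|_*\les\ep_0$.\end{thm}
\begin{thm}\label{M3} We have $\mo+\sup\|U\|_{H^1}+[\ell\|(U,\mu)\|_{H^1}]\les\ep_0$.\end{thm}
\begin{thm}\label{M4}
Suppose that the cones foliate $\{0\le t<t_*\}$ and that $\mr+\mk+\mo\les\ep_0$ there. Then $t_*=\infty$, this region is the whole future of $\Si_0$, and $\M$ is future causally geodesically complete.
\end{thm}

\subsection{Proof of the main theorem}
Near the axis the cones are given by the exponential map. So $\Gii=O(r)$ there, and $h\to2/\phi$, $a\to\phi$ at each vertex. As $V$ is compact, the norms are finite and continuous in $t_2$. By Lemma~\ref{initial}, \eqref{BA} holds for small $t_2$. Theorems~\ref{M1}--\ref{M3} improve it to $C\ep_0<\ep/2$.

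The null foliation cannot degenerate while \eqref{BA} holds. Consider the map that sends a time, a value of $u$ and a generator to the corresponding point. It is regular near the axis. Elsewhere its Jacobian is bounded below, by the bounds for $h$ and for $a$ in \eqref{abound}. It embeds the outermost sphere, which is a radial graph when $R_1$ is large. So it remains a diffeomorphism up to $t_2$ and slightly beyond.

Hence we can take $t_2=t_1$. Let $R_1\to\infty$, then $t_1\to t_*$, and apply Theorem~\ref{M4}.\qed

\section{Bootstrap assumptions and first consequences}\label{boot}
We assume \eqref{BA}. Lemmas~\ref{spheres}--\ref{products} use only that $\ep_0\le\ep\ll1$.

\subsection{The spheres and the null lapse}
\begin{lem}\label{spheres}
The usual Sobolev, Poincar\'e and interpolation inequalities hold on $S$ with absolute constants. So do the Hodge estimates
\[
\|y\|_{W^{j+1,p}}\le C_0\|(\dv y,\cl y)\|_{W^{j,p}},\qquad\|\Xi\|_{W^{j+1,p}}\le C_0\|\dv\Xi\|_{W^{j,p}}
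\]
for one-forms $y$, traceless symmetric tensors $\Xi$, and $(j,p)=(0,2),(0,4),(1,2)$.
\end{lem}
\begin{proof}
Scale the metric of $S$ by $r^{-2}$. The Gauss equation gives $K=1+O(\ep)-r^2\check\rho$ with $\|r^2\check\rho\|_4\les\ep$. By Gauss--Bonnet the area is $4\pi+O(\ep)$, and so $\|K-1\|_4\les\ep$. Each simple closed curve bounds a disc with at most half of the area. Thus (Q1) gives a uniform isoperimetric inequality, and hence a lower bound for the area of balls. By (Q2), in a suitable parametrization the metric is bounded in $W^{2,4}$, and it tends in $C^1$ to the round metric as $\ep\to0$. The inequalities hold on the round sphere, so they hold on $S$ by perturbation and elliptic regularity.
\end{proof}
In particular, multiplication by a $W^{1,4}$ tensor is bounded on $L^4$ and on $H^1$, and
\begin{equation}\label{point}
|\Ga_g|\les\ep m,\qquad|r\eta|+\|\Ga\|_{16}\les\ep m\ell,\qquad\|\oo\|_{W^{1,4}}\les\ep .
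\end{equation}
We have $|\dk_4\log a|\les\ep m$, and $a=1+O(\ep)$ where each cone begins. The integral of $m\,dr/r$ from there is $O(1+\log\ell)$, since $m\les(r/\tau)^\nu$. It is also $O(m\ell)$, by \eqref{slow}. Hence
\begin{equation}\label{abound}
a^{\pm1}\les\ell,\qquad|a^{-1}-1|\les\ep\min(\ell,1+m\ell^2),\qquad|\oo'|\les\ep\ell,\qquad|\dk\oo'|\les\ell|\Gs| .
\end{equation}

\subsection{Trace and nonlinear estimates}
\begin{lem}\label{trace}
Let $(\dk_X,b)=(\dk_4,\phi)$ on a cone, or $(\dk_N,a)$ on a slice. Then
\[
\|F\|_4^2\big|_{r=R}\les\int_{R/2}^RI\,\frac{dr}r,\qquad I:=\big\|b^{1/2}(\dk^{\le1}F,\ \dk_XF,\ F\,\dk\log b)\big\|_2^2 .
\]
If the cone begins on $\Si_0$ at a radius larger than $R/2$, the initial value of $\|F\|_4^2$ is added on the right.
\end{lem}
\begin{proof}
Differentiating under the integral gives $r\pr_r\|F\|_4^4\les\|b^{1/2}|F|^3\|_2\,I^{1/2}$; the derivative of the factor $r^{-2}$ has the good sign. The embedding $W^{1,1}\subset L^2$ gives $\|b^{1/2}|F|^3\|_2\les\|F\|_4^2I^{1/2}$. Therefore $r\pr_r\|F\|_4^2\les I$. Integrate from the initial sphere, or from the sphere in $[R/2,R]$ on which $\|F\|_4$ is least. On the latter, $\|F\|_4\les\int\|F\|_{H^1}\,dr/r\les(\int I\,dr/r)^{1/2}$, where on a slice we use \eqref{abound} and \eqref{key}.
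\end{proof}

We write $\err$ for any quantity that satisfies
\[
|\err|\les\ell\,(1+|\Ga|)^2\,(\ep+|\Gs|)\,|\Gi| .
\]
This covers every nonlinear term below which has no factor of second order. By \eqref{gauge} it also covers the terms produced when a factor $a^{1/2}$ is moved through $\dk^{\le2}\Ga$ or $\dk\Gi$.

\begin{lem}\label{products}
Let $F=(\dk^{\le1}\Ga_b,\dk^{\le1}(r\delta),\Psi)$. Then
\begin{gather}
\|\err\|_*\les\ep^2,\qquad\|\ell\,\Wi\|_V\les\ep,\label{err}\\
\big[\|a^{1/2}F\|_4\big]+\big[\ell^3\|\Ga_b\|_\infty\big]\les\ep,\qquad\big\||\Ga_b|\,\Theta\big\|_V\les\ep^2 .\label{mixed}
\end{gather}
\end{lem}
\begin{proof}
H\"older's inequality with exponents $8,4,8$ gives $\|a^{1/2}\err\|_2\les\ep\ell^5\|\Gi\|_8$. In the inner zone this is $\les\ep\|a^{1/2}\Gii\|_2$. In the outer zone we use
\[
\|\Gi\|_8\les\|\Gi\|_2^{1/4}\|\Gii\|_2^{3/4}\les\ell\,(\ep m)^{1/4}\|a^{1/2}\Gii\|_2^{3/4}.
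\]
By Young's inequality, in both zones
\[
\|a^{1/2}\err\|_2\les\ep\|a^{1/2}\Gii\|_2+\ep^2\out\,m\ell^{24}.
\]
The first bound in \eqref{err} now follows from \eqref{key}. For the second, use the bulk norm in the inner zone. In the outer zone use the cone norm, and integrate $\ell^3$ in $u$.

By \eqref{bianchi}, \eqref{ray} and \eqref{comm}, $|\dk_4F|\les|\Gii|+|\err|$. Apply Lemma~\ref{trace} to $a^{1/2}F$ on each cone and integrate in $u$. With Lemma~\ref{initial} this gives $[\|a^{1/2}F\|_4]\les\ep$, which controls $\|\Ga_b\|_\infty$ in the inner zone. In the outer zone, the embedding $W^{1,3}\subset L^\infty$ applied to $|\Ga_b|^2$ gives
\[
\ell^6\|\Ga_b\|_\infty^2\les\ell^6\|\Ga_b\|_{12}\|\Ga_b\|_{W^{1,4}}\les\|a^{1/2}F\|_4^2+(\ep m\ell^8)^2,
\]
and \eqref{key} applies again. Finally, $\||\Ga_b|\Theta\|_V\les[\ell^3\|\Ga_b\|_\infty]\,\|m\ell^{-2}\Theta\|_C$.
\end{proof}

\subsection{The far zone}
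Let $\FF=V\cap\{u\le-R_1/2\}$. There $r\simeq|x|\simeq R_1$ and $\ell\simeq1$. Also $|\Ga|\les\ep$, by \eqref{point} and the bound for $k$ in Proposition~\ref{local}(i). Writing projected derivatives in terms of covariant ones gives
\[
|\Wi|\les r^2|\R|+r^3|(\D_A\R,\D_4\R)|+\ep|\Gi|,\qquad
|\dk^{\le2}G|\les\sum_{j\le2}r^{j+1}|\nab^j(k,\nab\vp)|+\ep|\Gi| .
\]
Since $\ep^2\le\ep_0$, Proposition~\ref{local} yields
\begin{equation}\label{far}
\|\mathbf 1_\FF\Wi\|_C+\|\mathbf 1_\FF\,\dk^{\le2}G\|_*+\sup_\FF|\vp|\les\ep_0 .
\end{equation}

\section{Hyperbolic estimates (Theorem \ref{M1})}\label{hyp}
In this section and the next we fix a scale $R$ and use the weight
\[
w=m^{-2}\min(r/R,R/r)^\nu,\qquad|r\pr_t\log w|+|r\pr_r\log w|\le9\nu .
\]
By summing a geometric series, $\|F\|_V^2\simeq\sup_R\int_Vwr^{-4}|F|^2$. The same holds for the cone and slice norms, with $wr^{-3}$.

\paragraph{Step 1. The commuted equations.}
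We claim that each pair in the table below satisfies
\begin{gather}
(\dk_3+\lambda)\psi=-\DD^*\psi'+L+F,\qquad(\dk_4+\lambda')\psi'=\DD\psi+L'+F',\label{pair}\\
|F|\les|\err|+|\Ga_b||\Theta|+\ep\ell|\Gii|,\qquad|F'|\les|\err|+|\Ga_b||\Theta|+\ep|\Gii| .\label{sources}
\end{gather}
\[
\begin{array}{c|c|c|c}
(\psi,\psi')&\DD&(\lambda,\lambda')&|L|+|L'|\\\hline
(\Psi_j,\Psi_{j+1})&\DD_j&(1-j,2-j)&0\\
(\dk\Psi_j,\dk\Psi_{j+1})&\DD_j&(1-j,2-j)&\les|\Psi|\\
(\dot\Psi,\DD_0\Psi_0)&\DD_0&(2,0)&\les|\dk^{\le1}\Psi|
\end{array}
\]
The first row is \eqref{bianchi}. For the second, apply $\dk$ and use \eqref{comm}; here $\DD_j$ does not act on the new index. Commuting $\dk$ with $\DD_j$ produces $r^2K\Psi=O(|\Psi|)+\err$. By \eqref{NN} and \eqref{comm}, the terms with a factor of second order are $\Ga_b\cdot\Theta$ and $\oo\cdot\Gii$ and, in the $\dk_3$ equations only, $(\oo'+r\eta)\cdot\Gii$. No remaining term contains two factors from $(\Psi_3,\dk(r\hchb))$, so all of them are $\err$.

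For the third row, apply $\nabs_4+4\omega$ to
\[
\nabs_3\alpha+\tfrac12\tr\chib\,\alpha=\nabs\widehat\otimes\beta+4\omb\alpha+(\zeta+4\eta)\widehat\otimes\beta-3(\hch\rho+{}^*\hch\sigma).
\]
Use $[\nabs_3,\nabs_4]=2\omb\nabs_4-2\omega\nabs_3+2(\eta-\etab)\cdot\nabs+O(|\sigma|+|\eta||\etab|)$, and substitute the $\nabs_4$ equations for $\beta$, $\rho$, $\sigma$, $\hch$, $\tr\chib$, $\zeta$ and $\eta$. The null derivatives of $\omega$ and $\omb$ occur only in the combination $e_3\omega+e_4\omb=\rho+r^{-2}\Ga\cdot\Ga$. This gives the $\dk_3$ equation. The $\dk_4$ equation is obtained by applying $\DD_0$ to $\dk_4\Psi_0=\dot\Psi+(2+\oo)\Psi_0$.

\paragraph{Step 2. The weighted identity.}
Write $\psi'\cdot\DD\psi-\psi\cdot\DD^*\psi'=\dv v$, with $|v|\les|\psi||\psi'|$. The spacetime divergences of $e_3$, $e_4$ and $v$ are $\tr\chib-2\omb$, $\tr\chi-2\omega$ and $\nabs\cdot v+(\eta+\etab)\cdot v$. So $J=wr^{-3}(|\psi|^2e_3+|\psi'|^2e_4-2v)$ satisfies
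\begin{align*}
w^{-1}r^4\Div J+(2\lambda-1)|\psi|^2+(2\lambda'+1)|\psi'|^2\le{}&(C_0\nu+C\ep)(|\psi|^2+|\psi'|^2)+2|\psi||L|+2|\psi'||L'|\\
&+C\ep\ell|\psi|(|\psi|+|\psi'|)+2|\psi||F|+2|\psi'||F'| .
\end{align*}
In every pair $\psi$ belongs to $\Wi$. By \eqref{sources} and Lemma~\ref{products}, the integral of the last line against $wr^{-4}$ is at most
\[
C\|\Gii\|_V\Big(\|\err\|_V+\big\||\Ga_b|\Theta\big\|_V+\ep\|\ell\,\Wi\|_V+\ep\|\Gii\|_V\Big)\les\ep^3=\ep_0^2 .
\]
Integrate over $V\cap\{t'\le t,\ u'\le u\}$. The axis contributes nothing, since $\psi,\psi'=O(r)$. The terms on $\Si_0$ and $C_{-R_1}$ are $O(\ep_0^2)$, by Lemma~\ref{initial} and \eqref{far}. The future boundary terms are
\[
\int_{\Si_t}wr^{-3}(|\psi|^2+|\psi'|^2)+2\int_{C_u}wr^{-3}|\psi|^2 .
\]
Add the pairs $j=0,1,2$ of the first row with coefficients $1,1,\frac12$. The bulk coefficients of $|\Psi_0|^2,\dots,|\Psi_3|^2$ are then $1,4,\frac32,\frac12$, and they absorb $C_0\nu+C\ep$. Treat the second row in the same way, and then the third. In each case $L$ and $L'$ are controlled by the preceding rows. We obtain $\|(\dk^{\le1}\Psi,\dot\Psi)\|_*+\|\Wi\|_C\les\ep_0$.

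\paragraph{Step 3. The sphere estimate.}
By \eqref{bianchi} and \eqref{NN}, $\|\dk_4W\|_2\les\|\Wi\|_2+\ep^2m$. Lemma~\ref{trace} on the cones gives $\|W\|_4\les\ep_0m$.\qed

\section{3D--elliptic estimates (Theorem \ref{M2})}
\subsection{Coercivity on the spheres}
\begin{lem}\label{coercive}
Let $\lambda\in\{0,\frac12,1,\frac32\}$ and $A=A_\lambda$. For all $Y=(z,y)$ and all traceless symmetric $\Xi$,
\[
\|Y\|_{H^2}\le C_0\big(\|AY\|_2+\|A^2Y\|_2+\|\cl y\|_{H^1}+\|\dv\Xi+\tfrac12\dk z+y\|_2\big).
\]
The last term is needed only when $\lambda=1$.
\end{lem}
\begin{proof}
On the round sphere consider the system $AY=0$, $\cl y=0$. If $\lambda=1$, add the unknown $\Xi$ and the equation $\dv\Xi+\frac12\dk z+y=0$. The symbol is injective. A solution has $\dk z=\lambda y$ and $-\Delta z=\lambda(\lambda+1)z$.

If $\lambda=\frac12$ or $\frac32$, this is not an eigenvalue, so $Y=0$. If $\lambda=0$, then $z=-\dv y$ is constant, so $z=0$ and then $y=0$. If $\lambda=1$, then $y=\dk z$ is conformal Killing, hence orthogonal to $\dv\Xi=-\frac32y$. So $Y=0$ and $\Xi=0$.

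The left sides of the system, measured in $L^2$, therefore control the $H^1$ norm of the unknowns. This persists on $S$, which is $C^1$ close to the round sphere. The $H^2$ bound follows from Lemma~\ref{spheres}, because $A^2Y=-(\dv\dk z,\dk\dv y)+O(|\dk^{\le1}Y|)$.
\end{proof}

\subsection{Estimates for $G$}
We take $s=0$ for the slice norm and $s=\frac12$ for the bulk norm. Let $\vartheta(u)$ be a cutoff at scale $R_1$ which equals $1$ outside $\FF$ and vanishes on $C_{-R_1}$. Put
\[
\langle F\rangle^2=\int_{\Si_t}\vartheta\,wr^{-3-2s}|F|^2,\qquad A=A_{\lambda_0+s},\qquad\dot Y=(\dk_N-s)Y .
\]
The left side of \eqref{slice} is $\dot Y+AY$. When we square it, the cross term is almost a divergence. Indeed, let $\lambda=\lambda_0+s$ and $Q=(\lambda+1)z^2+\lambda|y|^2-2y\cdot\dk z$. We have
\[
[\dk_N,\dk]z=(a^{-1}-r\theta)\cdot\dk z+(\dk\log a)\,\dk_Nz,\qquad r\dvg_{\Si_t}y=\dv y+y\cdot\dk\log a .
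\]
It follows that, for any $Y=(z,y)$,
\[
2\dot Y\cdot AY=(\dk_N-2s)Q+2r\dvg_{\Si_t}(\dot z\,y)+(\oo'+\Ga)\cdot Y\cdot\dk^{\le1}Y .
\]
Moreover $\dvg_{\Si_t}(wr^{-2-2s}N)=wr^{-3-2s}(-2s+\oo'+rN\log w)$, and $|rN\log w|\le C_0\nu+C\ep\ell$. Integration by parts gives
\begin{equation}\label{square}
\langle AY\rangle^2\le\langle\dot Y+AY\rangle^2+C_0\nu\langle\dk^{\le1}Y\rangle^2+C\big\langle(\ep\ell+|\Ga|)Y\big\rangle^2+C\int_{\Si_t\cap\FF}wr^{-3-2s}|\dk^{\le1}Y|^2 .
\end{equation}

Now let $Y$ be one of the two fields in \eqref{slice}. Apply \eqref{square} to $Y$ and to $AY$. By \eqref{slice}, \eqref{comm} and \eqref{abound}, the operator $\dk_N-s+A$ maps each of them to $O(|\dk^{\le1}\Psi|)+\err$. In both cases the third term on the right of \eqref{square} is $\langle\err\rangle^2$.

Next apply Lemma~\ref{coercive} on each sphere to $a^{1/2}Y$ and $\Xi=a^{1/2}r\kah$. Its last two terms are controlled by \eqref{slice} and \eqref{codazzi}. We obtain
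\[
\langle\dk^{\le2}Y\rangle^2\le C_0\nu\langle\dk^{\le2}Y\rangle^2+C\langle\dk^{\le1}\Psi\rangle^2+C\langle\err\rangle^2+C\int_{\Si_t\cap\FF}wr^{-3-2s}|\dk^{\le2}Y|^2 .
\]
Absorb the first term. Take the supremum in $t$ if $s=0$, and integrate in $t$ if $s=\frac12$. Theorem~\ref{M1}, \eqref{err} and \eqref{far} give $\|\dk^{\le2}G\|_*\les\ep_0$. Then \eqref{slice} and \eqref{comm} give $\|\dk_N\dk^{\le1}G\|_*\les\ep_0$, and Lemma~\ref{trace} on the slices gives $\|G\|_{W^{1,4}}\les\ep_0m$.

\subsection{The lapse}
The oscillation of $\vp$ on $S$ is now $O(\ep_0m)$, so it remains to bound its mean $\overline\vp$. Along a slice,
\[
r\pr_r\overline\vp=\overline{a\,rN\vp}+\overline{a\,r\tr\theta\,(\vp-\overline\vp)}=\overline a\ \overline{rN\vp}+O(\ep^2m^2\ell^2),
\]
because $a$ and $a\,r\tr\theta$ oscillate by $O(\ep m\ell^2)$ on $S$. Integrate \eqref{lapse} over the ball enclosed by $S$. With \eqref{key} this gives
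\[
|\overline{rN\vp}|\les\frac1r\int_0^r\ep^2m^2\ell^3\,dr'\les\ep^2m^2 .
\]
By \eqref{key} and \eqref{sum}, $\int m^2\ell^2\,dr/r\les1$. Integrating inward from $\FF$ gives $|\vp|\les\ep_0$.\qed

\section{Null transport and sphere elliptic estimates (Theorem \ref{M3})}
By \eqref{ray} and Theorem~\ref{M2}, $\dk_4(h-2)+\frac h2(h-2)=O(\ep_0)$. Hence $|h-2|\les\ep_0$.

\subsection{One differential inequality}
Let $\|\cdot\|$ be either the $L^4$ norm or the $H^1$ norm on $S$, and put $p=\|(W,G)\|_{H^1}$. By Theorems~\ref{M1} and \ref{M2}, the cone and bulk norms of $\dk^{\le1}(W,G)$ are $O(\ep_0)$. The Hodge estimates for \eqref{hodge} and \eqref{codazzi} give
\begin{equation}\label{recover}
\|\dk h\|+\|\dk^{\le1}(r\hch)\|\les\|U\|+p,\qquad\|\dk^{\le1}(r\eta)\|\les\|\mu\|+p,\qquad\|r\kah\|_{H^1}\les\|\Psi_3\|_2+p .
\end{equation}
Along a cone $r\pr_r=\phi\,\dk_4$, and the normalized measure of $S$ changes at the rate $O(\ep)$. Also $\|\NN_2'\|_2\les\ep\|\Gi\|_2$. So \eqref{Ueq}, \eqref{mueq}, the equation for $\dk_4\Psi_3$ and \eqref{comm} yield
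\[
r\pr_r\|U\|+(1-C\ep)\|U\|\le Cp,\qquad
r\pr_r\big(\|\mu\|+\|\Psi_3\|_2\big)\le C\ep\big(\|\mu\|+\|\Psi_3\|_2+\ell\|U\|\big)+C\ell p .
\]
Put $Z=m^{-1}\|U\|+(m\ell)^{-1}(\|\mu\|+\|\Psi_3\|_2)$. By \eqref{slow}, the weight $m\ell$ supplies the damping that the second inequality lacks, and $r\pr_rZ+\frac\nu2Z\les p/m$. Therefore
\begin{equation}\label{Z}
Z\les Z_0(u)+P,\qquad P:=\int^r\Big(\frac{r'}r\Big)^{\nu/2}\frac pm\,\frac{dr'}{r'}\les\ep_0 .
\end{equation}
The integral starts where the cone does. Here $Z_0$ is the value of $Z$ on $\Si_0$ if $u<0$, and $Z_0=0$ if $u\ge0$.

\subsection{First-order estimates}
Take the $L^4$ norm. Then $Z_0\les\ep_0$ by Lemma~\ref{initial}. Now \eqref{recover} and \eqref{Z} give
\[
\|\Gg\|_4\les\ep_0m,\qquad\|\Gs\|_4+\|\Gi\|_2\les\ep_0m\ell .
\]

\subsection{Second-order estimates}
Take the $H^1$ norm. The inequality for $U$ alone and the pointwise bound in Lemma~\ref{initial} give $\|U\|_{H^1}\les\ep_0$. That lemma also gives
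\[
Z_0(u)\les\frac{\ep_0}{c(1+|u|)},\qquad\int_{-2R}^{-R}Z_0^2\,\frac{du}R\les\ep_0^2 .
\]
The first bound implies $mZ\les\ep_0\ell$. By \eqref{recover}, $\|r(\hch,\eta)\|_{H^2}\les\ep_0\ell^2+p$, so $\|m\ell^{-2}\Theta\|_C\les\ep_0$.

The second bound implies $[m\ell^2Z_0]^2\les\ep_0^2\sum_{j\ge0}2^{-j(1-8\nu)}$. We also have $[m\ell^2P]\les\ep_0$. In the outer zone this is \eqref{key}. In the inner zone it follows from Minkowski's inequality in $L^2(du)$ and the bulk bound for $p$. Hence $[\ell\|(U,\mu)\|_{H^1}]\les\ep_0$, and in particular $\|\dk^{\le1}(U,\mu)\|_*\les\ep_0$.

Finally, apply the $H^2$ Hodge estimates to $a^{1/2}r(\hch,\eta,\kah)$, and use $\dk h=U-h\,r\eps$. This gives
\[
\|\Gii\|_*\les\big\|\big(\dk^{\le1}(U,\mu,\Psi),\ \dot\Psi,\ \dk^{\le2}G,\ \err\big)\big\|_*\les\ep_0 .
\]
Theorem~\ref{M3} is proved.\qed

\section{Conclusions}\label{concl}
We now assume the hypotheses of Theorem~\ref{M4}, so Lemmas~\ref{spheres}--\ref{products} hold with $\ep=C\ep_0$.

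\subsection{A Morawetz vector field}
Put
\[
f=\tfrac12(r/\tau)^\nu,\qquad X=T+fN,\qquad B=\|\Ga_b\|_\infty+\ep_0\out\,m\ell^2,\qquad b(u)=\sup_{C_u}\frac{aB^2}{fr}.
\]
By \eqref{point}, \eqref{abound}, \eqref{mixed}, \eqref{key} and \eqref{sum},
\begin{equation}\label{b}
|\Ga_g|\les\ep_0f,\qquad|a^{-1}-1|\les\ep_0+B,\qquad\int b\,du\les\ep_0^2 .
\end{equation}
\begin{lem}\label{morawetz}
Let $\Pi$ be a symmetric tensor satisfying the dominant energy condition. Put $\ee=\Pi(T,T)$ and $\ee_4=\Pi(T,e_4)$. If $\sum_A\Pi_{AA}\ge0$ and $\Pi_{NN}+\sum_A\Pi_{AA}\ge\ee/2$, then
\[
\Pi^{\alpha\beta}\D_\alpha X_\beta\ge\Big(\frac{\nu f}{4r}-\frac{C_0\nu}\tau\Big)\ee-\frac{CB^2}{fr}\,\ee_4 .
\]
\end{lem}
\begin{proof}
The energy condition gives $|\Pi(e_4,\cdot)|\les\ee_4\les\ee$ and $|\Pi(e_A,\cdot)|\les\sqrt{\ee\,\ee_4}$. By \eqref{gauge}, $\D_4T$ and $\D_4N$ involve only $G$. So $\Ga_b$ enters only through derivatives along $e_A$ and $e_3$, and these are paired with $\Pi(e_A,\cdot)$ and $\Pi(e_4,\cdot)$. Moreover
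\[
df=\nu f\Big(\frac{dr}r-\frac{d\tau}\tau\Big),\qquad\operatorname{grad}r=N+(1-\phi^{-1})T+(a^{-1}-1)e_4 .
\]
Hence
\[
\Pi^{\alpha\beta}\D_\alpha X_\beta\ge\frac fr\Big(\nu\Pi_{NN}+\sum_A\Pi_{AA}\Big)-\Big(\frac{C_0\nu}\tau+\frac{C\ep_0f}r\Big)\ee-\frac{CB}r\sqrt{\ee\,\ee_4}.
\]
The first term is at least $\nu f\ee/(2r)$. Young's inequality finishes the proof.
\end{proof}

\subsection{Continuation}
Suppose that $t_*<\infty$. We verify the conditions of Proposition~\ref{local}(ii), writing $C_*$ for constants that depend on $t_*$. We have $\ell+a^{\pm1}+|Tr|\le C_*$, so the conditions on $\vp$ hold. Since $\|rk\|_{16}\le C_*\min(r,1)^\nu$, we have $\|k\|_{L^{3+\nu}(\Si_t)}\le C_*$.

For $r\le2$ we have $\dvg_{\Si_t}(N/r)\ge\frac12r^{-2}$. This gives Hardy's inequality $\|F/r\|_{L^2(\Si_t)}\le C_*\|F\|_{H^1(\Si_t)}$ for functions $F$. Combining it with Lemma~\ref{trace} and with $\|F\|_6^3\les\|F\|_4^2\|F\|_{H^1}$ on the spheres, we get
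\[
\sup_{S\subset\Si_t}\|F\|_{L^4(S)}+\|F\|_{L^6(\Si_t)}\le C_*\|F\|_{H^1(\Si_t)} .
\]
Let $E(t)=\|(\R,\D\R)\|_{L^2(\Si_t)}^2$. We have $|\nab|\R||\les|\D\R|+|k||\R|$. As $3+\nu>3$, the last term is absorbed by interpolation. So $\|\R\|_{L^4(S)}^2\le C_*E(t)$, and it remains to bound $E$.

Let $\Pi$ be the sum of the Bel--Robinson tensors $Q(\cdot,\cdot,T,T)$ of the Weyl fields $\R$ and $\D_i\R$, where $i$ runs over an orthonormal frame containing $T$; see \cite[Section 7.1]{CK}. It is traceless and satisfies the dominant energy condition. So $\sum_A\Pi_{AA}=\Pi_{34}\ge0$, and Lemma~\ref{morawetz} applies. Here $\ee\simeq|\R|^2+|\D\R|^2$, and $\ee_4$ controls every null component of these fields except $\ab$.

The divergence of $\Pi$ has two kinds of terms. Those of the first kind contain $\D T$. Only $\D_AT$ involves $\Ga_b$, and it multiplies $Q(e_A,\cdot,\cdot,\cdot)$, which has no term quadratic in $\ab$. Those of the second kind contain $\D^\alpha\D_i\R_{\alpha\beta\gamma\delta}$, which is a sum of double contractions of $\R\otimes\R$. Its part quadratic in $\ab$ is a multiple of $e_4^{\otimes4}$, and it vanishes by antisymmetry in $\gamma,\delta$. Thus
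\[
|\Div\Pi|\les\frac{\ep_0f}r\,\ee+\frac Br\sqrt{\ee\,\ee_4}+\frac{|\Gi||\R|}{r^2}\sqrt\ee ,
\]
and Lemma~\ref{morawetz} gives
\[
-\Div(\Pi\cdot X)\les\ee+\frac{B^2}{fr}\,\ee_4+\frac{|\Gi|^2|\R|^2}{fr^3}.
\]
On a slab $t_0\le t\le t_1<t_*$, let $\mathcal E=\sup_tE+\sup_u\int_{C_u}\ee_4$. It is finite by Proposition~\ref{local}(i). Integration over the regions $\{t_0\le t'\le t,\ u'\le u\}$ gives
\[
\mathcal E\les E(t_0)+\Big(t_*-t_0+\int b\,du+C_*\int_{t_0}^{t_*}\!\!\int\frac{\|\Gi\|_4^2}{fr^2}\,dr\,dt\Big)\mathcal E .
\]
The double integral converges, by the bound for $\|\Gii\|_V$ and \eqref{sum}, so it tends to zero as $t_0\to t_*$. By \eqref{b} the bracket is then small, and $\mathcal E\les E(t_0)$ for all $t_1$. This contradicts Proposition~\ref{local}(ii). Hence $t_*=\infty$.

\subsection{Future geodesic completeness}
The function $u$ does not decrease along future causal curves, and the sets $\{0\le t\le t_1,\ u\ge u_0\}$ are compact. So every inextendible causal curve from $\Si_0$ stays in the foliated region, and $t\to\infty$ along it. In particular this region is the whole future of $\Si_0$.

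Let $\gamma(s)$ be a null or unit timelike geodesic, and put $E=-\g(\dot\gamma,X)$. Then $E$ lies between $\frac12$ and $\frac32$ times $-\g(\dot\gamma,T)=\phi\,dt/ds$. Where $E\ge3$, $\gamma$ meets the axis only at isolated points, and Lemma~\ref{morawetz} applies to $\Pi=\dot\gamma\otimes\dot\gamma$. For this tensor $\ee_4=\phi\frac{dt}{ds}\cdot a\frac{du}{ds}$. Since $dE/ds=-\Pi^{\alpha\beta}\D_\alpha X_\beta$, we get
\[
d\log E\le C_0\nu\,\frac{dt}{1+t}+Cb(u)\,du\qquad\text{where }E\ge3 .
\]
By \eqref{b}, $E\le C_\gamma(1+t)^{1/2}$. The affine length of $\gamma$ is comparable to $\int dt/E$, which is infinite. This proves Theorem~\ref{M4}, and with it Theorems~\ref{main} and \ref{intro}.\qed

\subsection{The estimates of Shen}\label{shennorms}
This subsection is not needed for Theorem~\ref{main}. Let $\bar r\simeq r$ be the area radius, and put $\check h=h-2r/\bar r$ and $\mu_0=\mu-\frac12h\,r\delta$. The form $a\,du$ does not depend on the labelling of the cones. In our notation, the estimate of \cite[Theorem 3.3]{Shen} follows once the quantities below are shown to be $O(\ep_0)$.
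\begin{enumerate}
\item[(a)] The suprema of $\|(\Gg,\check h)\|_4$ and $\|U\|_{H^1}$.
\item[(b)] The $L^2$ norm of $r^{-3/2}\Wi$ on the cones; and the $L^2$ norms of $r^{-3/2}F$ on the slices and of $r^{-2}F$ in spacetime, where $F=(\Gii,\ \dk_N\dk^{\le1}G,\ \err,\ \check h,\ \ep_0^{-2}|\Ga_b|^3)$.
\item[(c)] The sum $\big(\sum_{R\in2^{\mathbb Z}}\int\frac{du}R\sup_{R\le r\le2R}q^2\big)^{1/2}$, where $q$ is any of
\[
\|a^{1/2}\dk\mu_0\|_2,\qquad\|a^{1/2}\Ga_b\|_{W^{1,4}},\qquad\|a^{1/2}(\mu_0,\Psi_3)\|_4,\qquad\ep_0^{-1}\|a^{1/4}(\Ga_b,\mu_0,\Psi)\|_4^2 .
\]
\end{enumerate}
By \eqref{sum}, it suffices in (b) and (c) to bound $\|\Wi\|_C$, $\|F\|_*$ and $[q]$.

The mean of $K$ is $\bar r^{-2}$. So the Gauss equation and Poincar\'e's inequality give $\|\check h\|_\infty\les\|\Gg\|_4$. Also $\|\Ga_b\|_6^3\les\ep_0^2\ell^2\|\Gi\|_2$. Bound these right sides through $\|\Gii\|_2$ in the inner zone, and through the sphere estimates and \eqref{key} in the outer zone. Together with Theorems~\ref{M1}--\ref{M3}, this proves (a) and (b). The same splitting, with \eqref{mixed} and Theorem~\ref{M3}, proves (c) except for the fourth power of $\Psi_3$.

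For that term, put
\[
q=\|a^{1/4}\Psi_3\|_4^2,\qquad v=\|a^{1/2}(\Gii,|\Ga|\Psi_3)\|_2+\ep_0\out\,m\ell^6 .
\]
The embedding $W^{1,1}\subset L^2$ gives $\|a|\Psi_3|^3\|_2\les qv$. The $L^4$ Hodge estimate for $a^{1/4}r\kah$ gives $\|a^{1/4}\NN_2'\|_4\les\ep_0(q^{1/2}+\ell^2\|\Gs\|_4)$. Moreover $\ell^4\|\Gs\|_4^2\les\ep_0v$. Multiplying the equation for $\dk_4\Psi_3$ by $a|\Psi_3|^2\Psi_3$, we find
\[
r\pr_rq\les\ep_0q+(\ep_0+\|\Psi_2\|_{H^1})\,v .
\]
Gr\"onwall's inequality and the cone bound for $\Psi_2$ give, for $R\le r\le2R$,
\[
q\les\ep_0^2\out\,m\ell+\ep_0\sum_{j\ge0}2^{C\ep_0j}\Big(\int_{2^{-j}R}^{2^{1-j}R}v^2\,\frac{dr}r\Big)^{1/2}.
\]
Divide by $m$ and take the norm in $L^2(du/R)$. By the bulk bounds and \eqref{slow}, the $j$th bracket contributes $O(\ep_02^{-j(1/2-4\nu)})$. Hence $[q]\les\ep_0^2$, which completes (c).

\appendix
\section{Local theory (Proposition \ref{local})}
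\paragraph{Coordinates.}
Apply (Q3) at the scale $|x|$, with unit lapse and zero shift on $\Si_0$. This gives wave coordinates $(x^0,x)$ on a region $|x|\ge2$, $|x^0|\le|x|/C_0$ of $\M$. Rescale the part where $|x|\simeq R$ to unit size. By the energy inequality, the deviation of $\g$ from the Minkowski metric and its derivatives up to order three are $O(\ep_0c(R))$ in $L^2$ of any uniformly spacelike graph. The same holds on null hypersurfaces, provided one of the three derivatives is tangential. Extend $\pr_0$ to a timelike vector field on $\M$, and extend the coordinates by its flow from $\Si_0$. We look for $\Si_t$ as a graph $x^0=F(x)=t+f_t(x)$.

\paragraph{Function spaces.}
Let $|f|_R$ be the $L^4$ norm of $f(R\,\cdot)$ on $\{1\le|x|\le2\}$, or on $\{|x|\le2\}$ if $R=1$. Put
\[
\|f\|_\XX=\sup_{R\ge1}c(R)^{-2}\big(R|\pr f|_R+R^2|\pr^2f|_R\big),\qquad\|f\|_\YY=\sup_{R\ge1}c(R)^{-2}R^2|f|_R ,
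\]
where the elements of $\XX$ tend to zero at infinity. The function $c^2$ varies slowly and is summable over dyadic scales. So the Newtonian potential shows that $\Delta_e:\XX\to\YY$ is an isomorphism. Let $L$ be an elliptic operator whose potential lies in $\YY$, and whose other coefficients are close to those of $\Delta_e$ on all large rescaled annuli. A cutoff argument then gives, for some ball $B_0$,
\begin{equation}\label{fred}
\|f\|_\XX\le C\big(\|Lf\|_\YY+\|f\|_{L^\infty(B_0)}\big).
\end{equation}

\paragraph{Existence.}
The mean curvature of the graph is $H[F]=\mathsf a^{ij}\pr_{ij}F+\mathsf b^i\pr_iF+H_0$, with coefficients evaluated at $(F(x),x)$. Here $\mathsf a$ depends smoothly on $(\g,\pr F)$, $\mathsf b=O(\pr\g)$, and $H_0$ is the mean curvature of the level sets of $x^0$. On $\Si_0$ we have $H_0=0$ and $|\pr_0H_0|=|k|^2\in\YY$.

Compare the restrictions of $\pr^{\le2}\g$ to two graphs $F$ and $F'$. After rescaling, their difference is $O(\sup|F-F'|/R)$ in $L^2$ and $O(1)$ in $H^1$. So it is $O((\sup|F-F'|/R)^{1/4})$ in $L^4$. Since $R^{-1/4}=o(c(R)^2)$, the map $(t,f)\mapsto H[t+f]$ is $C^1$ from the spacelike graphs in $\mathbb R\times\XX$ to $\YY$.

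At a maximal graph its derivative in $f$ is, up to sign, $f'\mapsto(\Delta-|k|^2)(nf')$, where $n=-\g(\pr_0,T)>0$ tends to $1$ at infinity. This operator is injective by the maximum principle. It has index zero, by \eqref{fred} and a homotopy to $\Delta_e$. The implicit function theorem gives a $C^1$ curve $f_t$ with $f_0=0$, and we let $[0,t_*)$ be its maximal interval. The lapse $\phi=n(1+\pr_tf_t)$ solves $\Delta\phi=|k|^2\phi$ and tends to $1$. It is therefore positive, and the graphs form a foliation.

\paragraph{Proof of (i).}
After rescaling, $F$ is $O(1/R)$ in $W^{2,4}$, with a constant depending on $t_1$. The curvature bounds follow from the first paragraph. Interior regularity for $H[F]=0$ shows that $F$ is $O(\ep_0c(R))$ in $H^4$, and this bounds $k$ in $H^2$. Since $\phi-1\in\XX$, equation \eqref{lapse} bounds $\nab\vp$ in $H^2$ by $C(t_1)c(R)^2$. This is at most $\ep_0c(R)$ for large $R$. At $t=0$ the operator $\Delta-|k|^2$ is a small perturbation of $\Delta_e$ on all of $\mathbb R^3$, so $\|\phi-1\|_\XX\les\ep_0^2$.

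\paragraph{Proof of (ii).}
Suppose that $t_*<\infty$ and that all the bounds hold. The Sobolev inequality bounds the volume of balls from below. The Gauss equation $\operatorname{Ric}(g)=\R(\cdot,T,\cdot,T)+k\cdot k$ bounds the curvature of $\Si_t$ in $L^{(3+\nu)/2}$ on unit balls. So (Q2) gives harmonic charts of uniform size. In these charts, the Gauss equation and the div--curl system for $k$ are elliptic and subcritical. The usual iteration bounds first $k$ in $L^\infty$, and then $(g,k)$ in $H^3\times H^2$ and $\nab\vp$ in $L^\infty$.

By (Q3), each point of each $\Si_t$ has a wave chart of uniform size in $\M$. The integral curves of $T$ have bounded acceleration $\nab\vp$. So for $t$ close to $t_*$, the later slices are uniformly spacelike graphs in these charts. By elliptic regularity they converge locally smoothly to a maximal graph in $\M$.

For large $|x|$, the acceleration and the Christoffel symbols of the coordinates $(x^0,x)$ are $O(1/|x|)$. Hence $F$ is bounded and $\pr F=O(1/|x|)$, uniformly for $t<t_*$. Now \eqref{fred}, applied to $H[F]=0$ and to its $t$ derivative, bounds $f_t$ and $\pr_tf_t$ in $\XX$. So $f_t$ converges in $\XX$ as $t\to t_*$, and the implicit function theorem continues the curve past $t_*$. This is a contradiction.\qed

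\end{document}
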